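\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\Q{\mathcal Q}
\def\ba{{\mathbf a}}
\def\bg{{\mathbf g}}
\def\bff{{\mathbf f}}
\def\bI{{\mathbf I}}

\begin{document}

\title[A short proof of the weighted variational principle]
{A short proof of the variational principle for weighted topological pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_1,T_1)\to\cdots\to(X_k,T_k)$ be factor maps between topological
dynamical systems, and let $f\in C(X_1)$. Feng and Huang proved that the
$\ba$-weighted topological pressure of $f$ is the supremum of
$\int f\,d\mu+\sum_i a_ih_{\mu_i}(T_i)$ over the invariant measures $\mu$ on
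$X_1$, where $\mu_i$ is the image of $\mu$ on $X_i$. We give a short proof of
this theorem in its full generality. Both bounds are obtained by replacing
entropies with Birkhoff sums. Besides textbook properties of entropy, the proof
uses only Birkhoff's ergodic theorem and weak-star compactness. It needs no
Frostman lemma and no theorem of Shannon--McMillan--Breiman or Brin--Katok type.
It also covers sub-additive potentials, without the finiteness and
semi-continuity assumptions on entropy made by Feng and Huang.
\end{abstract}

\maketitle

\section{Introduction}

The variational principle of Ruelle \cite{Rue73} and Walters \cite{Wal75}
expresses the topological pressure of a continuous function through the
entropies of invariant measures. In the dimension theory of non-conformal maps,
the entropies of several factors appear together, with different weights. After
Bedford \cite{Bed84} and McMullen \cite{McM84} had computed the Hausdorff
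dimension of self-affine carpets, Kenyon and Peres \cite{KePe96} found a
variational formula of this kind for every compact set invariant under an
expanding diagonal toral endomorphism. Feng and Huang \cite{FeHu16} then proved
a theorem on general topological dynamical systems which contains both
principles. The purpose of this paper is to give a simple proof of their
theorem.

We first recall the setting. A {\it topological dynamical system} (TDS) is a
compact metric space with a continuous self-map. Let $(X_i,T_i)$,
$1\le i\le k$, be TDS's with metrics $d_i$, and let $\pi_i\colon X_i\to X_{i+1}$,
$1\le i<k$, be continuous surjections with $\pi_i\circ T_i=T_{i+1}\circ\pi_i$.
We abbreviate $(X,T)=(X_1,T_1)$. Let $\tau_0$ be the identity of $X$, and put
$\tau_i=\pi_i\circ\tau_{i-1}$. Fix $\ba=(a_1,\ldots,a_k)$ with $a_1>0$ and
$a_2,\ldots,a_k\ge0$, and put
$$
b_0=0,\qquad b_i=a_1+\cdots+a_i .
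$$
Let $\M(X,T)$ be the weak-star compact set of $T$-invariant Borel probability
measures. The {\it weighted entropy} of $\mu\in\M(X,T)$ is
$$
h^\ba_\mu(T)=\sum_{i=1}^k a_ih_{\mu_i}(T_i),\qquad
\text{where }\mu_i=\mu\circ\tau_{i-1}^{-1}\text{ and }0\cdot\infty=0 .
$$
The letter $j$ always denotes an integer. For a function $g$ on $X$ and a
{\it real} number $t\ge0$ we write $S_tg=\sum_{0\le j<t}g\circ T^j$, so that
$S_tg=S_{\lceil t\rceil}g$.

\begin{de}[\cite{FeHu16}]\label{de-P}
For $x\in X$, $n\in\N$ and $\epsilon>0$, the {\it weighted Bowen ball}
$B^\ba_n(x,\epsilon)$ consists of the points $y\in X$ such that
$$
d_i(\tau_{i-1}T^jx,\tau_{i-1}T^jy)<\epsilon\qquad
\text{for }1\le i\le k\text{ and }0\le j<b_in .
$$
For $f\in C(X)$, $s\in\R$ and $N\in\N$, let
$$
\Lambda^s_{N,\epsilon}=\inf\sum_r
\exp\Big(-sn_r+\frac1{a_1}\sup_{A_r}S_{a_1n_r}f\Big).
$$
Here $\{(n_r,A_r)\}_r$ runs over the countable families in which $n_r\ge N$,
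each $A_r$ is a Borel subset of some ball $B^\ba_{n_r}(x_r,\epsilon)$, and
$\bigcup_rA_r=X$. The {\it weighted topological pressure} of $f$ is
$$
P^\ba(T,f)=\lim_{\epsilon\to0}\;
\inf\Big\{s\in\R:\ \lim_{N\to\infty}\Lambda^s_{N,\epsilon}=0\Big\}.
$$
\end{de}

The limits exist because $\Lambda^s_{N,\epsilon}$ is non-decreasing in $N$ and
non-increasing in $\epsilon$. It is also non-increasing in $s$.

\begin{thm}[{Feng and Huang \cite[Theorem 1.4]{FeHu16}}]\label{thm-main}
For every $f\in C(X)$,
\begin{equation}\label{e-main}
P^\ba(T,f)=\sup\Big\{\int f\,d\mu+h^\ba_\mu(T):\ \mu\in\M(X,T)\Big\}.
\end{equation}
\end{thm}

In \cite{FeHu16}, the lower bound comes from the ergodic decomposition and a
weighted Brin--Katok theorem, which in turn rests on a weighted
Shannon--McMillan--Breiman theorem. For the upper bound, $P^\ba$ is first
identified with a second pressure defined by fractional covers. This gives a
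dynamical Frostman lemma. An invariant measure is then extracted from the
Frostman measure by entropy estimates and semi-continuity arguments.

Cai \cite{Cai23} recovered Theorem \ref{thm-main} from a local version for open
covers, again using the weighted Shannon--McMillan--Breiman theorem and a
Frostman lemma. Tsukamoto \cite{Tsu23} (for $k=2$) and Alibabaei \cite{Ali25}
(for all $k$) defined a weighted pressure by nested covering sums, and proved a
variational principle for it by means of zero-dimensional principal extensions.
In those papers the identification of that pressure with $P^\ba$ is a
consequence of Theorem \ref{thm-main}. As reported in \cite[Section 1]{Wan26},
Tsukamoto has also bounded the Feng--Huang entropy of an arbitrary subset by its
covering entropy when $k=2$. Together with \cite{Tsu23}, this yields the upper
bound in \eqref{e-main} for $k=2$ and $f=0$.

Our proof works directly from Definition \ref{de-P}. To outline it, we attach
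to a tuple $\bg=(g_1,\ldots,g_k)$ of functions on $X$ the {\it weighted
Birkhoff sums} and the {\it weighted integral}
\begin{equation}\label{e-sum}
S^\ba_t\bg=\sum_{i=1}^k\big(S_{b_it}\,g_i-S_{b_{i-1}t}\,g_i\big),\qquad
\langle\bg,\mu\rangle=\sum_{i=1}^ka_i\int g_i\,d\mu .
\end{equation}
The potential fits into this notation: the tuple $\bff=(f/a_1,0,\ldots,0)$
satisfies
\begin{equation}\label{e-f}
S^\ba_n\bff=\frac1{a_1}S_{a_1n}f,\qquad \langle\bff,\mu\rangle=\int f\,d\mu .
\end{equation}
The idea is to put the entropy into the same form, by approximating
$h^\ba_\mu(T)$ with $\langle\bg,\mu\rangle$.

For the lower bound, $g_i$ is a slightly corrected information function of a
partition, conditioned on its entire future. Then $\exp(S^\ba_n\bg)$ has
integral at most $1$ over every weighted Bowen ball of order $n$ and small radius
(Lemma \ref{lem-ball}), and Birkhoff's theorem finishes the argument.

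For the upper bound we condition on finitely many steps of the future, and $g_i$
can then be made continuous. Now $\exp(-S^\ba_n\bg)$ has bounded sum over the
weighted cylinders of order $n$ (Lemma \ref{lem-code}). Averaging on a
logarithmic time scale shows that every point $x$ has an invariant measure $\mu$
with $\liminf_n\frac1nS^\ba_n\bg(x)\le\langle\bg,\mu\rangle$ for all continuous
$\bg$ (Lemma \ref{lem-log}). These two facts give an efficient cover of $X$. In
particular, we never have to construct a measure of large entropy.

The ingredients have well-known ancestors. Conditioning once on finitely many
and once on infinitely many coordinates is the ``sandwich'' of Algoet and Cover
\cite{AlCo88}, whose method also enters the appendix of \cite{FeHu16}. Comparing
Bowen balls with cylinders through visits near the boundary of a partition is an
idea used by Brin and Katok \cite{BrKa83}. Covering points according to the
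limit measures of their orbits goes back to Bowen \cite{Bow73} and to Pesin and
Pitskel' \cite{PePi84}; see \cite{ZCZY18} for generic points in the weighted
setting. The choice of good scales point by point is McMullen's \cite{McM84}.
The logarithmic averaging is that of Kenyon and Peres
\cite[Lemma 4.1]{KePe96}, whose lemma is applied in \cite[Section 5]{FeHu16} to
entropies of averages of the Frostman measure. Our simplification comes from
applying this averaging to a single orbit, where everything is linear, and from
the inequality of Lemma \ref{lem-ball}, which replaces both weighted limit
theorems.

Section \ref{s-2} lists the standard facts we use and introduces weighted
cylinders. The two bounds are proved in Sections \ref{s-3} and \ref{s-4}.
Section \ref{s-5} treats sub-additive potentials, and Section \ref{s-6} contains
a remark and an example.

\section{Chains of partitions and weighted cylinders}\label{s-2}

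All partitions below are finite and Borel, and $\beta(x)$ is the atom of $\beta$
containing $x$. The following facts hold for every TDS $(X,T)$ and every
$\mu\in\M(X,T)$; see, in order, Lemma 8.5 and Theorems 8.3, 4.14 and 1.14 of
\cite{Wal82}.

\begin{itemize}
\item[(F1)] There are partitions of arbitrarily small diameter whose atoms have
$\mu$-null boundaries.
\item[(F2)] $h_\mu(T,\beta)\to h_\mu(T)\in[0,\infty]$ as
$\operatorname{diam}\beta\to0$.
\item[(F3)] $h_\mu(T,\beta)
=\lim_{\ell}H_\mu\big(\beta\,\big|\bigvee_{j=1}^\ell T^{-j}\beta\big)
=H_\mu\big(\beta\,\big|\bigvee_{j=1}^\infty T^{-j}\beta\big)$.
\item[(F4)] For $g\in L^1(\mu)$, the averages $\frac1nS_ng$ converge a.e.\ to a
function $\bar g\in L^1(\mu)$ with $\int\bar g\,d\mu=\int g\,d\mu$.
\end{itemize}

\begin{de}
Let $\mu\in\M(X,T)$. A {\it $\mu$-chain} is a tuple $(\alpha_1,\ldots,\alpha_k)$
in which $\alpha_i$ is a partition of $X_i$ whose atoms have $\mu_i$-null
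boundaries, and $\alpha_i$ refines $\pi_i^{-1}\alpha_{i+1}$ for $i<k$. Its
{\it diameter} is $\max_i\operatorname{diam}\alpha_i$.
\end{de}

There are $\mu$-chains of arbitrarily small diameter. Indeed, choose each
$\alpha_i$ by (F1), and replace $\alpha_i$ by
$\alpha_i\vee\pi_i^{-1}\alpha_{i+1}$ for $i=k-1,\ldots,1$ in turn. The
boundaries remain null, because
$\partial(A\cap A')\subseteq\partial A\cup\partial A'$ and
$\partial(\pi^{-1}A)\subseteq\pi^{-1}(\partial A)$ for continuous $\pi$.

Given a $\mu$-chain, we always write $\beta_i=\tau_{i-1}^{-1}\alpha_i$. These
partitions of $X$ have $\mu$-null boundaries, $\beta_i$ refines $\beta_{i+1}$,
and $h_\mu(T,\beta_i)=h_{\mu_i}(T_i,\alpha_i)$.

For fixed $n\in\N$ and $0\le j<b_kn$, let $i(j)$ be the unique index $i$ with
$b_{i-1}n\le j<b_in$. It is non-decreasing in $j$, and \eqref{e-sum} reads
$$
S^\ba_n\bg=\sum_{0\le j<b_kn}g_{i(j)}\circ T^j .
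$$
The {\it weighted cylinders} of order $n$ are the atoms of the partition
$$
\Q_n=\bigvee_{0\le j<b_kn}T^{-j}\beta_{i(j)} .
$$
If $j<b_in$, then $i(j)\le i$, so $\beta_{i(j)}$ refines $\beta_i$. Hence, for a
chain of diameter less than $\epsilon$,
\begin{equation}\label{e-incl}
\Q_n(x)\subseteq B^\ba_n(x,\epsilon)\qquad\text{for all }x\in X,\ n\in\N .
\end{equation}

\section{The proof of Theorem \ref{thm-main}: lower bound}\label{s-3}

The lower bound rests on one inequality, valid for all centers and all orders.

\begin{lem}\label{lem-ball}
Let $\mu\in\M(X,T)$, and let $h<h^\ba_\mu(T)$ be a real number. There exist
$\epsilon>0$ and $\bg\in L^1(\mu)^k$ such that $\langle\bg,\mu\rangle>h$ and
\begin{equation}\label{e-ball}
\int_{B^\ba_n(z,\epsilon)}\exp(S^\ba_n\bg)\,d\mu\le1\qquad
\text{for all }z\in X,\ n\in\N .
\end{equation}
\end{lem}

\begin{proof}
By (F2) there is a $\mu$-chain with $\sum_ia_ih_\mu(T,\beta_i)>h$. Let $\F_i$ be
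the $\sigma$-algebra $\bigvee_{j\ge1}T^{-j}\beta_i$, and define
$\bI=(I_1,\ldots,I_k)$ by
$$
I_i=-\sum_{B\in\beta_i}\chi_B\log\mu(B\,|\,\F_i).
$$
By (F3), $\int I_i\,d\mu=h_\mu(T,\beta_i)$, so $\langle\bI,\mu\rangle>h$. On an
atom $B\in\beta_i$ we have $e^{I_i}=1/\mu(B\,|\,\F_i)$ a.e., and therefore
\begin{equation}\label{e-cond}
\E\big(\chi_Be^{I_i}\,\big|\,\F_i\big)=\chi_{\{\mu(B|\F_i)>0\}}\le1 .
\end{equation}

{\sl Step 1. For every $Q\in\Q_n$ we have $\int_Q\exp(S^\ba_n\bI)\,d\mu\le1$.}

Write $Q=\bigcap_{j=0}^{m-1}T^{-j}B_j$, where $m=\lceil b_kn\rceil$ and
$B_j\in\beta_{i(j)}$. Then
$$
\chi_Q\exp(S^\ba_n\bI)=u_0u_1\cdots u_{m-1},\qquad
u_j=\big(\chi_{B_j}e^{I_{i(j)}}\big)\circ T^j\ge0 .
$$
By \eqref{e-cond} and the invariance of $\mu$, we have
$\E(u_j\,|\,T^{-j}\F_{i(j)})\le1$. For $j'>j$, the function $u_{j'}$ is
measurable with respect to $\bigvee_{r\ge j'}T^{-r}\beta_{i(j')}$. This
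$\sigma$-algebra is contained in $T^{-j}\F_{i(j)}$, because $\beta_{i(j)}$
refines $\beta_{i(j')}$. Conditioning on $T^{-j}\F_{i(j)}$ thus gives
$$
\int u_ju_{j+1}\cdots u_{m-1}\,d\mu\le\int u_{j+1}\cdots u_{m-1}\,d\mu .
$$
Applying this for $j=0,\ldots,m-1$ proves the claim.

\smallskip
{\sl Step 2. From cylinders to balls.}

Let $M_i(x)$ be the number of atoms of $\alpha_i$ at distance less than
$2\epsilon$ from $\tau_{i-1}x$. Then $1\le M_i\le\#\alpha_i$. As the boundaries
are null, $M_i\to1$ a.e.\ when $\epsilon\to0$. By bounded convergence we can fix
$\epsilon>0$ so that the functions
$$
g_i=I_i-\log M_i
$$
satisfy $\langle\bg,\mu\rangle>h$.

Let $U=B^\ba_n(z,\epsilon)$. For $0\le j<b_kn$, let $c_j$ be the number of atoms
of $\alpha_{i(j)}$ at distance less than $\epsilon$ from $\tau_{i(j)-1}T^jz$,
and put $c=\prod_jc_j$. Then $U$ meets at most $c$ atoms of $\Q_n$, so
$\int_U\exp(S^\ba_n\bI)\,d\mu\le c$ by Step 1. For $x\in U$, the triangle
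inequality gives $M_{i(j)}(T^jx)\ge c_j$ for each $j$. Hence
$\exp(S^\ba_n\bg)\le c^{-1}\exp(S^\ba_n\bI)$ on $U$, and \eqref{e-ball} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}: lower bound]
Let $\mu\in\M(X,T)$ and $s<\int f\,d\mu+h^\ba_\mu(T)$. Take $\epsilon$ and $\bg$
from Lemma \ref{lem-ball} with $h=s-\int f\,d\mu$, and let $\bff$ be as in
\eqref{e-f}. By (F4) and \eqref{e-sum}, $\frac1nS^\ba_n(\bff+\bg)$ converges
a.e.\ to $\bar f+\sum_ia_i\bar g_i$. This limit has integral
$\langle\bff+\bg,\mu\rangle>s$, so it exceeds $s$ on a set of positive measure.
Hence for some $N$ the set
$$
E=\{x\in X:\ S^\ba_n(\bff+\bg)(x)\ge sn\ \text{ for all }n\ge N\}
$$
has positive measure. If $n\ge N$ and $A$ is a Borel subset of a ball
$B^\ba_n(z,\epsilon)$, then by \eqref{e-ball},
$$
\mu(A\cap E)\le\int_A\exp\big(-sn+S^\ba_n\bff+S^\ba_n\bg\big)\,d\mu
\le\exp\Big(-sn+\sup_AS^\ba_n\bff\Big).
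$$
Summing over any family as in Definition \ref{de-P}, we get
$\Lambda^s_{N,\epsilon}\ge\mu(E)>0$. Thus $P^\ba(T,f)\ge s$.
\end{proof}

\section{The proof of Theorem \ref{thm-main}: upper bound}\label{s-4}

We need two lemmas. The first bounds the entropy from above by a weighted
integral of continuous functions.

\begin{de}
Let $\epsilon>0$. A tuple $\bg\in C(X)^k$ is {\it $\epsilon$-summable} if there
are a constant $C_\bg$ and partitions $\Q^\bg_n$ of $X$, $n\in\N$, such that each
atom of $\Q^\bg_n$ lies in some ball $B^\ba_n(x,\epsilon)$ and
\begin{equation}\label{e-kraft}
\sum_{Q\in\Q^\bg_n}\sup_Q\,\exp(-S^\ba_n\bg)\le C_\bg\qquad\text{for all }n\in\N .
\end{equation}
\end{de}

\begin{lem}\label{lem-code}
For all $\mu\in\M(X,T)$ and $\epsilon,\delta>0$, there is an $\epsilon$-summable
tuple $\bg$ with $\langle\bg,\mu\rangle\le h^\ba_\mu(T)+b_k\delta$.
\end{lem}

\begin{proof}
Take a $\mu$-chain of diameter less than $\epsilon$. Fix $i$ and write
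$\beta=\beta_i$. By (F3) we can choose $\ell\in\N$, and then $\theta\in(0,1)$,
so that
$$
H_\mu\Big(\beta\,\Big|\bigvee_{j=1}^\ell T^{-j}\beta\Big)-\log(1-\theta)
<h_\mu(T,\beta)+\delta .
$$
For $B_1,\ldots,B_\ell\in\beta$, let $p(\,\cdot\,|B_1,\ldots,B_\ell)$ be the
conditional distribution of $\beta$ given the set $\bigcap_{j=1}^\ell T^{-j}B_j$,
or any probability vector if this set is null. Put $q=(1-\theta)p+\theta/\#\beta$
and
$$
\varphi(x)=-\log q\big(\beta(x)\,\big|\,\beta(Tx),\ldots,\beta(T^\ell x)\big).
$$
Since $q\ge(1-\theta)p$, we have $\int\varphi\,d\mu<h_\mu(T,\beta)+\delta$. The
function $\varphi$ is bounded, and it is continuous at $\mu$-a.e.\ point because
$\beta$ has null boundaries. The Lipschitz functions
$x\mapsto\sup_y\,(\varphi(y)-Ld_1(x,y))$, $L>0$, lie between $\varphi$ and
$\sup\varphi$, and tend to $\varphi$ at its continuity points as $L\to\infty$.
So one of them, which we call $g_i$, satisfies
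$$
g_i\ge\varphi\ \text{ everywhere},\qquad
\int g_i\,d\mu<h_\mu(T,\beta)+\delta\le h_{\mu_i}(T_i)+\delta .
$$
Write $\beta^m=\bigvee_{j=0}^{m-1}T^{-j}\beta$, with $\beta^0=\{X\}$. For every
$m\ge0$,
\begin{equation}\label{e-one}
\sum_{A\in\beta^m}\sup_Ae^{-S_mg_i}
\le\sum_{B_0,\ldots,B_{m+\ell-1}\in\beta}\ \prod_{j=0}^{m-1}
q(B_j\,|\,B_{j+1},\ldots,B_{j+\ell}).
\end{equation}
Summing over $B_0$, then over $B_1$, and so on, we see that the right-hand side
equals $C_i:=(\#\beta)^\ell$.

The tuple $\bg=(g_1,\ldots,g_k)$ satisfies
$\langle\bg,\mu\rangle\le h^\ba_\mu(T)+b_k\delta$. Take $\Q^\bg_n=\Q_n$, which is
allowed by \eqref{e-incl}. Put $t_i=\lceil b_in\rceil$ and $m_i=t_i-t_{i-1}$.
Each $Q\in\Q_n$ has the form $\bigcap_iT^{-t_{i-1}}A_i$ with
$A_i\in\beta_i^{m_i}$. Since $S^\ba_n\bg=\sum_i(S_{m_i}g_i)\circ T^{t_{i-1}}$,
$$
\sup_Q\,\exp(-S^\ba_n\bg)\le\prod_{i=1}^k\sup_{A_i}e^{-S_{m_i}g_i}.
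$$
Summing over $(A_1,\ldots,A_k)$ and using \eqref{e-one}, we obtain
\eqref{e-kraft} with $C_\bg=C_1\cdots C_k$.
\end{proof}

An orbit may have different statistics on the $k$ time intervals
$[b_{i-1}n,b_in)$. The second lemma shows that a single invariant measure
controls its weighted sums nevertheless. It is a measure-valued form of
\cite[Lemma 4.1]{KePe96}.

\begin{lem}\label{lem-log}
For every $x\in X$ there is $\mu\in\M(X,T)$ such that
$$
\liminf_{n\to\infty}\frac1nS^\ba_n\bg(x)\le\langle\bg,\mu\rangle\qquad
\text{for all }\bg\in C(X)^k .
$$
\end{lem}

\begin{proof}
For $R>1$ define a positive linear functional on $C(X)$ by
$$
L_R(g)=\frac1{\log R}\int_1^R\frac{S_tg(x)}{t}\,\frac{dt}t .
$$
As $R\to\infty$ we have $L_R(1)\to1$. Also $L_R(g\circ T-g)\to0$, because
$|S_t(g\circ T-g)|\le2\|g\|_\infty$. By weak-star compactness, $L_R$ converges
to some $\mu\in\M(X,T)$ along a sequence $R_m\to\infty$.

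For $b>0$, a change of variable gives
$$
\int_1^R\frac{S_{bt}g(x)}t\,\frac{dt}t=b\int_b^{bR}\frac{S_tg(x)}t\,\frac{dt}t
=bL_R(g)\log R+O(1).
$$
Indeed, $S_tg(x)/t$ is bounded for $t\ge\min\{1,b\}$, and each endpoint has moved
across an interval of $dt/t$-measure $|\log b|$. For $b=0$ the left-hand side is
zero. Taking $b=b_i$ and $b=b_{i-1}$ with $g=g_i$, we deduce from \eqref{e-sum}
that
$$
\lim_{m\to\infty}\frac1{\log R_m}\int_1^{R_m}\frac{S^\ba_t\bg(x)}t\,\frac{dt}t
=\sum_{i=1}^k(b_i-b_{i-1})\int g_i\,d\mu=\langle\bg,\mu\rangle .
$$
On the left, the bounded function $S^\ba_t\bg(x)/t$ is averaged against
probability measures whose mass on any bounded interval tends to $0$. So its
lower limit as $t\to\infty$ is at most $\langle\bg,\mu\rangle$. The lower limit
along the integers is the same, since
$S^\ba_{\lceil t\rceil}\bg(x)-S^\ba_t\bg(x)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}: upper bound]
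We may assume that the supremum in \eqref{e-main} is finite. Let $s$ exceed it,
and let $\epsilon,\delta>0$. By Lemma \ref{lem-code}, each $\mu\in\M(X,T)$
satisfies
\begin{equation}\label{e-open}
\langle\bff+\bg,\mu\rangle<s
\end{equation}
for some $\epsilon$-summable $\bg$. For fixed $\bg$ this is an open condition on
$\mu$. By compactness, there is a finite set $G$ of $\epsilon$-summable tuples
such that every $\mu\in\M(X,T)$ satisfies \eqref{e-open} for some $\bg\in G$.
Consider the open sets
$$
Z^\bg_n=\{x\in X:\ S^\ba_n(\bff+\bg)(x)<sn\}.
$$
By Lemma \ref{lem-log}, for each $x\in X$ there is $\bg\in G$ such that
$x\in Z^\bg_n$ for infinitely many $n$. So for every $N$, the sets
$$
Q\cap Z^\bg_n\qquad(\bg\in G,\ n\ge N,\ Q\in\Q^\bg_n)
$$
cover $X$. The set $Q\cap Z^\bg_n$ lies in a ball $B^\ba_n(x,\epsilon)$, and on
it we have $S^\ba_n\bff<sn-S^\ba_n\bg$. Hence by \eqref{e-kraft},
\begin{equation}\label{e-final}
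\Lambda^{s+\delta}_{N,\epsilon}
\le\sum_{\bg\in G}\sum_{n\ge N}e^{-\delta n}
\sum_{Q\in\Q^\bg_n}\sup_Q\,\exp(-S^\ba_n\bg)
\le\sum_{\bg\in G}C_\bg\sum_{n\ge N}e^{-\delta n},
\end{equation}
which tends to $0$ as $N\to\infty$. As $\epsilon$ and $\delta$ were arbitrary,
$P^\ba(T,f)\le s$. Theorem \ref{thm-main} is proved.
\end{proof}

\section{Sub-additive case}\label{s-5}

A {\it sub-additive potential} is a sequence $\Phi=\{\log\phi_n\}_{n\ge1}$ in
which each $\phi_n\colon X\to[0,\infty)$ is upper semi-continuous and
$\phi_{n+m}\le\phi_n\cdot(\phi_m\circ T^n)$. Its pressure $P^\ba(T,\Phi)$ is
obtained by putting $\log\phi_{\lceil a_1n\rceil}$ in place of $S_{a_1n}f$ in
Definition \ref{de-P}. For $\mu\in\M(X,T)$, Kingman's theorem
\cite[Theorem 10.1]{Wal82} states that $\frac1n\log\phi_n$ converges a.e.\ to a
function whose integral is
$$
\Phi_*(\mu):=\inf_n\frac1n\int\log\phi_n\,d\mu\in[-\infty,\infty).
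$$

The following formula was proved in \cite[Section 6]{FeHu16} when $T$ has finite
topological entropy and the entropy maps of all the $(X_i,T_i)$ are upper
semi-continuous. Our argument needs neither assumption. For the unweighted
theory, see \cite{CFH08}.

\begin{thm}
For every sub-additive potential $\Phi$ on $X$,
$$
P^\ba(T,\Phi)=\sup\big\{\Phi_*(\mu)+h^\ba_\mu(T):\
\mu\in\M(X,T),\ \Phi_*(\mu)>-\infty\big\},
$$
where $\sup\emptyset=-\infty$.
\end{thm}

\begin{proof}
For the lower bound, replace $S^\ba_n\bff$ by
$\frac1{a_1}\log\phi_{\lceil a_1n\rceil}$ and $\int f\,d\mu$ by $\Phi_*(\mu)$ in
the last proof of Section \ref{s-3}, and apply Kingman's theorem to this term.

For the upper bound, let $s\in\R$ exceed the supremum, and let $\epsilon>0$.
Given $\mu\in\M(X,T)$, Lemma \ref{lem-code} provides an $\epsilon$-summable $\bg$
with $\Phi_*(\mu)+\langle\bg,\mu\rangle<s$. (If $\Phi_*(\mu)=-\infty$, any
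$\epsilon$-summable $\bg$ will do.) Choose $\ell$ with
$\frac1\ell\int\log\phi_\ell\,d\mu+\langle\bg,\mu\rangle<s$. An upper
semi-continuous function is a decreasing limit of continuous ones, so some
continuous $f\ge\frac1\ell\log\phi_\ell$ satisfies \eqref{e-open}.

Put $D=\max\{0,\sup\log\phi_1\}$. For $m\ge\ell$ and $0\le r<\ell$, cut $[0,m)$
at the integers congruent to $r$ modulo $\ell$. Sub-additivity gives
$$
\log\phi_m\le2\ell D+\ell
\sum_{\substack{0\le j\le m-\ell\\ j\equiv r\ (\mathrm{mod}\ \ell)}}f\circ T^j .
$$
Averaging over $r$, we get
\begin{equation}\label{e-dom}
\log\phi_m\le S_mf+\ell(2D+\|f\|_\infty).
\end{equation}
This also holds for $m<\ell$, since $\log\phi_m\le mD$.

By compactness there are finitely many such pairs $(f,\bg)$ for which the open
conditions \eqref{e-open} cover $\M(X,T)$. Form the sets $Q\cap Z^\bg_n$ of
Section \ref{s-4} for each pair, using its own $f$. By Lemma \ref{lem-log}, those
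with $n\ge N$ cover $X$. By \eqref{e-dom}, the estimate \eqref{e-final} holds for
$\Phi$ up to a factor independent of $N$. Hence $P^\ba(T,\Phi)\le s$.
\end{proof}

\section{Final remarks and an example}\label{s-6}

\subsection{}
The cover in Section \ref{s-4} uses balls of different orders at different
points. This cannot be avoided. For a self-affine carpet with its natural
weights, covers of a single order measure the box dimension, while $P^\ba(T,0)$
is the Hausdorff dimension, which is usually smaller \cite{Bed84,McM84}.

\subsection{}
In the symbolic model of a carpet, a single tuple serves all measures. Let $k=2$,
let $X_1$ and $X_2$ be one-sided full shifts, and let $\pi_1$ be induced by a
surjection between their alphabets. Write $n_v$ for the number of preimages of a
letter $v$, and $v(x)$ for the first letter of $\pi_1x$. Put $\rho=a_1/b_2$,
$W=\sum_vn_v^{\rho}$ and
$$
g_1(x)=\log W+(1-\rho)\log n_{v(x)},\qquad g_2(x)=\log W-\rho\log n_{v(x)} .
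$$
Then $e^{-g_1}$ and $e^{-g_2}$ define probability vectors on the two alphabets.
For the partitions by the first letter, $\exp(-S^\ba_n\bg)$ therefore sums to $1$
over the weighted cylinders of order $n$. Splitting each cylinder into a bounded
number of pieces shows that $\bg$ is $\epsilon$-summable for every $\epsilon$.
Moreover $a_1g_1+a_2g_2=b_2\log W$ identically. Thus for $f=0$ and $s>b_2\log W$
one may take $G=\{\bg\}$, and Section \ref{s-4} becomes essentially McMullen's
proof \cite{McM84} that $P^\ba(T,0)\le b_2\log W$.

\end{document}
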